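\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{The core of a balanced ideal by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
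The core of an ideal $I$ is the intersection of its reductions. For ideals with good residual properties in a local Cohen--Macaulay ring, A.~Corso, C.~Polini and B.~Ulrich proved that $\core(I)=(J:I)I$ exactly when $J:I$ is independent of the minimal reduction $J$. They also related this condition to the reduction number and bounded the number of reductions needed to obtain the core. We give a short proof of all parts of their theorem, under a slightly weaker hypothesis. Its main step applies a Vandermonde matrix to an equation of integral dependence. No earlier result on cores, balanced ideals or residual intersections is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring with infinite residue field and let $I$ be a proper ideal. The \emph{core} of $I$, which goes back to D.~Rees and J.~Sally \cite{RS}, consists of the elements common to all reductions of $I$. As a rule there are infinitely many reductions, and one would like to recover the core from just one of them. A.~Corso, C.~Polini and B.~Ulrich achieved this for a large class of ideals in \cite[2.6]{CPU2}. The purpose of this paper is to give a simpler proof of their theorem.

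Recall that $J\subset I$ is a \emph{reduction} of $I$ if $I^{t+1}=JI^t$ for some $t\ge0$. Write $\cF=\bigoplus_{j\ge0}I^j/\fm I^j$ for the special fiber ring, $\ell=\ell(I)=\dim\cF$ for the \emph{analytic spread}, and ${}^*$ for images in $I/\fm I$. Then $J$ is a reduction if and only if $\dim\cF/J^*\cF=0$. The \emph{minimal} reductions are the reductions generated by $\ell$ elements, and these elements are part of a minimal generating set of $I$ \cite{NR}. The \emph{reduction number} of $I$ is the least $t$ that occurs for a minimal reduction. One calls $I$ \emph{balanced} if $J:I$ is the same ideal for all minimal reductions $J$.

The first formula for a core was found by C.~Huneke and I.~Swanson \cite{HS}, for integrally closed ideals in regular local rings of dimension two. The theorem of \cite{CPU2} extends it to ideals of a Cohen--Macaulay ring that satisfy $G_\ell$ and are universally weakly $(\ell-1)$-residually $S_2$. Such an ideal is balanced if and only if
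\[
\core(I)=(J:I)I=(J:I)J
\]
for its minimal reductions $J$. The proof reduces to dimension one, where a socle argument applies. The reduction rests on the main results of \cite{CPU1}, namely that the core is an intersection of general reductions and commutes with localization. These in turn come from multiplicity estimates for universal ideals. The statements on reduction numbers are taken from \cite{U2} and \cite{PU1}. Later work \cite{HyS,HT,PU2,FPU,W} describes cores of ideals that need not be balanced, provided that $R$ is Gorenstein, $I$ is equimultiple, or $\ell=1$. Closest to the present paper is the upper bound for the core in \cite[3.4 and 4.4]{PU2}, whose proof again uses the socle argument and the results of \cite{CPU1}.

We prove directly that $\core(I)\subset(J:I)J$, whether or not $I$ is balanced. Write $J=(\fa,x)$ and move the last generator in a pencil $J_u=(\fa,ux-y)$, with $y\in I$. Modulo $\fa$, the fraction $z=y/x$ is a root of a monic polynomial $(T-z)h(T)$ with coefficients in $R$. If $\alpha\in J_u$, then $(\alpha/x)h(u)$ lies in the image of $R$. If this happens for enough $u$, the same is true of the coefficients of $(\alpha/x)h(T)$, and the top two coefficients give the inclusion. We never consider the core of an ideal other than $I$. For this reason multiplicities, universal ideals and base change disappear from the proof, and the word `universally' disappears from the hypothesis. Apart from textbook facts on reductions, depth and canonical modules, we quote only the theorem that $d$-sequences generate ideals of linear type.

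Section~2 provides suitable generators for minimal reductions. Section~3 contains the interpolation argument and proves part (1) of \cite[2.6]{CPU2} (see Theorem~\ref{main1}). It also shows that $I$ is balanced as soon as $(J:I)I=(J:I)J$ for one $J$. In Section~4 we combine this criterion with canonical duality to prove parts (2) and (3) (see Theorem~\ref{main2}).

\section{Generators of minimal reductions}

We first fix the terminology. Write $\mu$ for the minimal number of generators, $n=\mu(I)$ and $g=\hgt I$. Condition $G_\ell$ means that $\mu(I_\fp)\le\hgt\fp$ for all $\fp\in V(I)$ with $\hgt\fp<\ell$. A \emph{geometric $i$-residual intersection} of $I$, for $i\ge g$, is a proper ideal $K=\fa:I$ such that $\fa\subset I$ is generated by $i$ elements, $\hgt K\ge i$ and $\hgt(I+K)\ge i+1$. If $R/K$ satisfies Serre's condition $S_2$ for all such $K$ with $i\le\ell-1$, then $I$ is \emph{weakly $(\ell-1)$-residually $S_2$}. The universal version used in \cite{CPU2} demands this over every $R(x_1,\dots,x_t)$ as well. Set
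\[
\cQ(I)=\{\fp\in V(\Fitt_\ell(I))\mid\hgt\fp=\ell(I_\fp)=\ell\}.
\]

\emph{Throughout the paper, $R$ is a local Cohen--Macaulay ring with infinite residue field, and $I$ satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$.} If $\ell=0$, the zero ideal is the only minimal reduction and our theorems are trivial. So we assume $\ell\ge1$ in all proofs. An element is \emph{regular} on a module if it acts injectively, and the zero module has infinite depth. A \emph{general} element of an ideal $L$ is one outside a suitable finite union of proper submodules of $L$. Such elements exist because $k$ is infinite.

Let $L=(a_1,\dots,a_s)$ and $\fa_i=(a_1,\dots,a_i)$. If $a_{i+1}$ is regular on $L/\fa_i$ for $0\le i<s$, then $a_1,\dots,a_s$ is called a \emph{$d$-sequence}. In this case the natural maps $\Sym_j(L)\to L^j$ are bijective (\cite{Hu,V}; see \cite[Section 5.5]{SH}). Over a local ring it follows that $L$ has no proper reduction. Applying the same theorem to the ideal $L/\fa_i$ of $R/\fa_i$, we see that the surjections $\Sym_j(L/\fa_i)\to L^j/\fa_iL^{j-1}\to(L/\fa_i)^j$ are bijective. Thus
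\begin{equation}\label{dseq}
\fa_i\cap L^j=\fa_iL^{j-1}\qquad\text{for } j\ge1.
\end{equation}

The results of this section are essentially known; see \cite{AN}, \cite[Section 1]{U1}, \cite[Section 3]{CEU} and \cite[2.1]{CPU1}. We derive them from one induction. Call a family of $i\le\ell$ elements of $I$, generating the ideal $\fa$, \emph{good} if
\begin{itemize}
\item[(i)] $\dim\cF/\fa^*\cF\le\ell-i$;
\item[(ii)] $\mu((I/\fa)_\fp)\le\max\{0,\hgt\fp-i\}$ for all $\fp\in V(I)$ with $\hgt\fp<\ell$;
\item[(iii)] every associated prime of $I/\fa$ has height $i$.
\end{itemize}
The empty family is good, because $I$ satisfies $G_\ell$ and $R$ is Cohen--Macaulay.

\begin{Lemma}\label{good}
Let $\fa$ be generated by a good family of $i<\ell$ elements.
\begin{itemize}
\item[(a)] If the family remains good when $a\in I$ is added, then $a$ is regular on $I/\fa$.
\item[(b)] If $L$ is a reduction of $I$ with $\hgt(L:I)\ge\ell$, then the family remains good when a general element of $L$ is added.
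\end{itemize}
\end{Lemma}

\begin{proof}
Write $N=I/\fa$, $N'=I/(\fa,a)$ and $K=\fa:I$. By (ii) we have $\hgt(I+K)\ge i+1$. Hence by (iii), a prime in $\Ass N$ contains $\fa$ but not $I$. If it contained $a$, it would be a prime of height $i$ in the support of $N'$. This proves (a).

For (b), choose $a\in L$ so that
\begin{itemize}
\item $a$ lies in no associated prime of $N$;
\item $a^*$ lies in no prime of $\cF$ of dimension $\ell-i$ containing $\fa^*$;
\item $a$ is a minimal generator of $N_\fp$ whenever $\hgt\fp<\ell$ and $\fp$ is minimal over $I+\Fitt_j(N)$ for some $j\ge0$.
\end{itemize}
These requirements exclude finitely many submodules of $L$. They are proper because, respectively, $\sqrt L=\sqrt I$, $\dim\cF/L^*\cF=0$, and $L_\fp=I_\fp$.

The enlarged family clearly satisfies (i). For (ii), let $\mu(N_\fp)=j+1>0$. If $\fp$ is minimal over $I+\Fitt_j(N)$, then $\mu(N'_\fp)=j\le\hgt\fp-i-1$. Otherwise a prime $\fq\subsetneq\fp$ contains this ideal, and $j+1\le\mu(N_\fq)\le\hgt\fq-i\le\hgt\fp-i-1$.

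For (iii), note that $R/K$ satisfies $S_2$. If $i\ge g$ this is our hypothesis, $K$ being proper since $i<n$. If $i<g$, then $\hgt\fa\ge\min\{g,\hgt K\}\ge i$, so $\fa$ is a complete intersection and $K=\fa$. Since $a$ is regular on $N$, we have $\fa:a=K$ and an exact sequence
\[
0\longrightarrow R/K\stackrel{a}{\longrightarrow}N\longrightarrow N'\longrightarrow0.
\]
In particular $K$ is unmixed of height $i$. So if $\hgt\fp\ge i+2$, then $\depth(R/K)_\fp\ge2$ and $\depth N_\fp\ge1$, whence $\fp\notin\Ass N'$. On the other hand, a prime in the support of $N'$ contains both $a$ and an associated prime of $N$, so its height exceeds $i$.
\end{proof}

We call generators $a_1,\dots,a_\ell$ of a minimal reduction \emph{admissible} if each of them is regular on $I/\fa$ for every ideal $\fa$ generated by a subset of the others. This does not depend on their order.

\begin{Proposition}\label{gens}
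Let $J$ and $H$ be minimal reductions of $I$.
\begin{itemize}
\item[(a)] There are generators $a_1,\dots,a_\ell$ of $J$ and $b_1,\dots,b_\ell$ of $H$ such that any $\ell$ of these $2\ell$ elements are admissible generators of a minimal reduction.
\item[(b)] $\Ass(R/(J:I))\subset\Ass(I/J)\subset\cQ(I)$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first show that $I_\fp=J_\fp$ if $\fp\in V(I)$ and either $\mu(I_\fp)\le\ell$ or $\ell(I_\fp)<\ell$. Choose general elements $c_1,\dots,c_\ell$ of $I$ one after another. By Lemma~\ref{good} with $L=I$, each is regular on $I$ modulo its predecessors. If $\mu(I_\fp)\le\ell$, they generate $I_\fp$. If $\ell(I_\fp)<\ell$, then $c_1,\dots,c_{\ell-1}$ generate a reduction of $I_\fp$. Thus $c_\ell$ is both nilpotent and regular on $(I/(c_1,\dots,c_{\ell-1}))_\fp$, and this module vanishes. In both cases $I_\fp$ is generated by a $d$-sequence, so $I_\fp=J_\fp$.

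Every prime $\fp$ in the support of $I/J$ therefore satisfies $\mu(I_\fp)>\ell$ and $\hgt\fp\ge\ell(I_\fp)\ge\ell$. Hence Lemma~\ref{good}(b) applies to $J$, and likewise to $H$. Choose the $a_i\in J$ and then the $b_i\in H$, each one general with respect to all families of fewer than $\ell$ earlier elements. Then every family of at most $\ell$ of them is good. By (i), any $\ell$ of them generate a minimal reduction; in particular the $a_i$ generate $J$ and the $b_i$ generate $H$. Lemma~\ref{good}(a) gives admissibility. By (iii) the associated primes of $I/J$ have height $\ell$, so they lie in $\cQ(I)$. Finally, $R/(J:I)$ embeds in a direct sum of copies of $I/J$.
\end{proof}

Let $x$ be one of a system of admissible generators, and let $\fa$ be generated by some of the others. Then $I/\fa$ embeds in $(R/\fa)[1/x]$, and consequently the kernel of $R\to(R/\fa)[1/x]$ is $\fa:I$. Thus
\begin{equation}\label{colon}
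\fa:x=\fa:I,\qquad(\fa:I)\cap I=\fa,\qquad x\text{ is regular on }R/(\fa:I).
\end{equation}

\section{The core of balanced ideals}

Let $J$ be a minimal reduction of $I$ with admissible generators $a_1,\dots,a_\ell$, and set $K=J:I$. By \eqref{colon}, every relation among the $a_i$ has its coefficients in $K$. Hence, as in \cite[2.5]{CPU2},
\begin{equation}\label{free}
J/KJ\text{ is a free $R/K$-module with basis }a_1,\dots,a_\ell.
\end{equation}
Single out one generator $x$ and let $\fa$ be generated by all the others. Set $S=(R/\fa)[1/x]$, let bars denote images in $S$, and put $A=\ol R\cong R/(\fa:I)$. We omit the bars on elements. Since $I/\fa$ embeds in $S$, \eqref{free} shows that for $\alpha\in I$,
\begin{equation}\label{test}
\alpha\in KJ\iff\alpha/x\in\ol K\text{ for each of the $\ell$ choices of }x.
\end{equation}
For the same reason, $c\in R$ lies in $K$ if and only if $c\ol I\subset xA$. Any $s\in S$ with $s\ol I\subset xA$ lies in $A$, because $x\in I$. Therefore
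\begin{equation}\label{inverse}
\ol K=x(A:_S\ol I).
\end{equation}

Fix a set $U\subset R$ of representatives of $k$. `Almost all' will mean all but finitely many. A choice of $x$ and of an element $y\in I$ defines a \emph{pencil through $J$},
\[
J_u=(\fa,ux-y),\qquad u\in U.
\]
The idea of intersecting such ideals is due to Huneke and Swanson \cite[proof of 3.8]{HS}, and it recurs in \cite[2.2]{CPU2} and \cite[3.1]{PU2}. The next lemma replaces the socle argument of the latter two papers. For the results it yields in dimension one we claim no novelty; see \cite[3.4]{PU2}, and also \cite{HT,W}.

\begin{Lemma}\label{pencil}
In this setting, put $z=y/x\in S$.
\begin{itemize}
\item[(a)] The element $z$ is integral over $A$, and almost all $J_u$ are minimal reductions of $I$.
\item[(b)] If $\alpha\in J_u$ for infinitely many $u$, then $s=\alpha/x$ satisfies $s\in A$ and $sz\in A$. In particular $\alpha\in J$.
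\end{itemize}
\end{Lemma}

\begin{proof}
As $y$ is integral over $J=(\fa,x)$, there are $m\ge2$ and $c_i\in R$ with
\[
y^m+c_1xy^{m-1}+\dots+c_mx^m\in\fa I^{m-1}.
\]
Thus $z$ is a root of $f(T)=T^m+c_1T^{m-1}+\dots+c_m$. Replacing $y$ by $ux$ shows that $f(u)x^m\in J_uI^{m-1}$. For almost all $u$ the element $f(u)$ is a unit. Then $x^*$ is nilpotent in $\cF/J_u^*\cF$, so this ring has dimension zero. This proves (a).

In $S[T]$ we have $f(T)=(T-z)h(T)$, where
\[
h(T)=T^{m-1}+(z+c_1)T^{m-2}+\cdots.
\]
If $\alpha\in J_u$, then $s\in(u-z)A$, and so $s\,h(u)\in f(u)A\subset A$. The Vandermonde matrix of $m$ distinct elements of $U$ is invertible over $R$. Hence all coefficients of $s\,h(T)$ lie in $A$. The top two are $s$ and $s(z+c_1)$, which proves (b).
\end{proof}

\begin{Proposition}\label{upper}
For every $\alpha\in I\setminus KJ$ there is a pencil through $J$ almost all of whose members miss $\alpha$. In particular,
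\[
\core(I)\subset(J:I)J.
\]
\end{Proposition}

\begin{proof}
By \eqref{test} we can choose $x$ with $\alpha/x\notin\ol K$. By \eqref{inverse} we can then choose $y\in I$ with $(\alpha/x)(y/x)\notin A$. Now apply Lemma~\ref{pencil}.
\end{proof}

To compare two minimal reductions we exchange one generator at a time, a device taken from \cite[proof of 4.2]{CPU1}.

\begin{Lemma}\label{exchange}
If $KI=KJ$, then $H:I=K$ and $KI=KH$ for every minimal reduction $H$ of $I$.
\end{Lemma}

\begin{proof}
The conclusion allows us to replace $J$ by $H$ and repeat. So by Proposition~\ref{gens}(a) we may assume that $J=(\fa,x)$ and $H=(\fa,y)$, both with admissible generators. As $\sqrt J=\sqrt H$, they give the same rings $A\subset S$, and $z=y/x$ is a unit of $S$. By Lemma~\ref{pencil}(a) applied to $H$, the element $z^{-1}$ is integral over $A$, so $z^{-1}\in A[z]$. The hypothesis gives $z\ol K\subset\ol K$, and therefore $z\ol K=\ol K$. By \eqref{inverse},
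\[
\ol{H:I}=y(A:_S\ol I)=z\ol K=\ol K.
\]
Both $H:I$ and $K$ contain $\fa:I$, so they are equal. Moreover, $x\ol K=y\ol K$ gives $KJ\subset Ky+\fa$. Since $Ky\subset KJ$, we obtain from \eqref{free} that
\[
KI=KJ=Ky+(\fa\cap KJ)=Ky+K\fa=KH.\qedhere
\]
\end{proof}

Let $\gamma(I)$ be the least number of minimal reductions whose intersection is $\core(I)$.

\begin{Theorem}\label{main1}
Let $R$ be a local Cohen--Macaulay ring with infinite residue field. Let $I$ be an ideal of analytic spread $\ell$ that satisfies $G_\ell$ and is weakly $(\ell-1)$-residually $S_2$. The following are equivalent:
\begin{itemize}
\item[(a)] $(J:I)I\subset\core(I)$ for some minimal reduction $J$;
\item[(a$'$)] $(J:I)I=(J:I)J$ for some minimal reduction $J$;
\item[(b)] $\core(I)=(J:I)I=(J:I)J$ for every minimal reduction $J$;
\item[(c)] $J:I$ is independent of the minimal reduction $J$.
\end{itemize}
If they hold, then $\gamma(I)\le\ell\tau+1$, where $J$ is any minimal reduction and
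\[
\tau=\max\bigl(\{\type((R/(J:I))_\fp)\mid\fp\in\cQ(I)\}\cup\{0\}\bigr).
\]
\end{Theorem}

\begin{proof}
Proposition~\ref{upper} shows that (a) implies (a$'$), and Lemma~\ref{exchange} shows that (a$'$) implies (c). If (c) holds, then $K=J:I$ satisfies $KI\subset H$ for every minimal reduction $H$. Hence $KI\subset\core(I)\subset KJ\subset KI$, which is (b). Clearly (b) implies (a).

Assume these conditions and put $C=\core(I)$. We claim that for any elements $\alpha_1,\dots,\alpha_t$ of $I\setminus C$, a single minimal reduction misses all of them. By induction, let $H$ miss $\alpha_1,\dots,\alpha_{t-1}$. Since $\alpha_t\notin(H:I)H$, Proposition~\ref{upper} gives a pencil through $H$ almost all of whose members miss $\alpha_t$. By Lemma~\ref{pencil}, almost all of them are minimal reductions and miss $\alpha_1,\dots,\alpha_{t-1}$ too. This proves the claim.

By \eqref{free} we have $J/C\cong(R/K)^\ell$. The associated primes $\fp$ of this module lie in $\cQ(I)$ and all have height $\ell$. For each of them $(R/K)_\fp$ is thus Artinian, and the socle of $(J/C)_\fp$ has dimension at most $\ell\tau$.

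Let $N$ be an ideal with $C\subset N\subset J$. For each $\fp\in\Ass(N/C)$ choose $\alpha_\fp\in N$ with $C:\alpha_\fp=\fp$, and let $H$ be a minimal reduction missing all the $\alpha_\fp$. The ideal $H:\alpha_\fp$ contains $\fp$ and is contained in an associated prime of $I/H$, which also has height $\ell$. Hence $H:\alpha_\fp=\fp$, and $\alpha_\fp\notin H_\fp$. Replacing $N$ by $N\cap H$ therefore lowers the socle dimension of $(N/C)_\fp$ for all $\fp\in\Ass(N/C)$ at once. Starting from $N=J$, after at most $\ell\tau$ steps $N/C$ has no associated prime, so that $N=C$.
\end{proof}

\section{The expected reduction number}

Set $r=\ell-g+1$. Let $J$ be a minimal reduction with admissible generators $a_1,\dots,a_\ell$, and let $K=J:I$. For $0\le i\le\ell$ write
\[
\fa_i=(a_1,\dots,a_i),\qquad M_{i,0}=R_i=R/(\fa_i:I),\qquad M_{i,j}=I^j/\fa_iI^{j-1}\quad(j\ge1).
\]
Since $I$ has grade $g$, induction and \eqref{colon} show that $a_1,\dots,a_g$ is a regular sequence and that $R_i=R/\fa_i$ for $i<g$.

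Put $d(\fp)=\min\{\hgt\fp,\ell+1\}$. Let $X$ be the set of primes $\fp\in V(I)$ of height at least $\ell$ such that
\begin{equation}\label{depth}
\depth(R/I^j)_\fq\ge d(\fq)-g-j+1\qquad\text{for }1\le j\le r
\end{equation}
holds at every prime $\fq$ with $I\subset\fq\subset\fp$ and $\hgt\fq\ge\ell$. The inequality is automatic for $j=r+1$, and also for $j=r$ if $\hgt\fq=\ell$.

The first lemma is a depth count of the kind carried out in \cite[2.5]{JU}.

\begin{Lemma}\label{chase}
Let $0\le i\le\ell$ and $\max\{0,i-g+1\}\le j\le r+1$. After localizing at any $\fp\in X$, the following hold:
\begin{itemize}
\item[(a)] $\depth M_{i,j}\ge d(\fp)-\max\{i,g+j-2\}$;
\item[(b)] if $i<\ell$ and $j\le r$, then $M_{i,j}=I^jR_i$, and the sequence
\[
0\longrightarrow M_{i,j}\xrightarrow{\ a_{i+1}\ }M_{i,j+1}\longrightarrow M_{i+1,j+1}\longrightarrow0
\]
is exact.
\end{itemize}
\end{Lemma}

\begin{proof}
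We use induction on $i$, for all $\fp\in X$ at once. If $j=0$, then $i<g$ and (a) is clear. If $i=0$ and $j\ge1$, then (a) follows from \eqref{depth}. In all other cases it follows from the depth lemma and the sequence in (b) for the pair $(i-1,j-1)$.

To deduce (b), let $E$ be the kernel of $M_{i,j}\to I^jR_i$. It is zero for $j=0$, and equals $(\fa_i\cap I^j)/\fa_iI^{j-1}$ for $j\ge1$ by \eqref{colon}. As $a_1,\dots,a_\ell$ is a $d$-sequence, \eqref{dseq} shows that $E_\fq=0$ whenever $I_\fq=J_\fq$. So an associated prime $\fq\subset\fp$ of $E$ would contain $I$, have height at least $\ell$, and thus belong to $X$. But then (a) gives $\depth(M_{i,j})_\fq\ge1$. Hence $E_\fp=0$. The sequence is right exact by definition, and its first map is injective because $a_{i+1}$ is regular on $R_i$.
\end{proof}

Part (a) of the next lemma is due to Ulrich \cite[2.9]{U1}; we prove it by the linkage argument of C.~Peskine and L.~Szpiro \cite{PS}. For the duality in part (b) compare \cite[4.7]{U2} and \cite[3.1]{F}. We use the following facts on a local Cohen--Macaulay ring $B$ with canonical module $W$ \cite[Section 3.3]{BH}. The functor $\Hom_B(-,W)$ is an exact duality on maximal Cohen--Macaulay modules, $\Hom_B(W,W)=B$, and $\type(B)=\mu(W)$. For a regular nonunit $a$, the canonical module of $B/(a)$ is $W/aW$. That of a Cohen--Macaulay factor ring $B'$ of the same dimension as $B$ is $\Hom_B(B',W)$.

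\begin{Lemma}\label{dual}
Let $\fp\in X$ be a prime of height $\ell$ containing $K$, with $R_\fp$ Gorenstein. Write $A=R_{\ell-1}$ and $x=a_\ell$. After localizing at $\fp$, the following hold:
\begin{itemize}
\item[(a)] for $\max\{0,g-1\}\le i\le\ell$, the ring $R_i$ is Cohen--Macaulay of dimension $\ell-i$ with canonical module $M_{i,i-g+1}$;
\item[(b)] $KIA=xKA$ if and only if $I^{r+1}A=xI^rA$.
\end{itemize}
\end{Lemma}

\begin{proof}
We prove (a) by induction on $i$. The case $i=g-1$ is clear, so let $i\ge g$. If $i=0$, put $B=W=R$. If $i\ge1$, put $B=R_{i-1}/(a_i)$ and $W=\omega/a_i\omega$, where $\omega=I^{i-g}R_{i-1}$ is the canonical module of $R_{i-1}$. In both cases $B$ is Cohen--Macaulay of dimension $\ell-i$ with canonical module $W$. Moreover $B/(0:_BI)=R_i$ by \eqref{colon}, and $IW=M_{i,i-g+1}$ by Lemma~\ref{chase}(b).

The $B$-module $W/IW$ is maximal Cohen--Macaulay. For $i=0$ this is \eqref{depth} with $j=1$. For $i\ge1$ it holds because $W/IW=\omega/I\omega$, and $I\omega=M_{i-1,i-g+1}$ has depth at least $\ell-i+1$ by Lemma~\ref{chase}. Hence $IW$ is maximal Cohen--Macaulay too. Dualizing $0\to IW\to W\to W/IW\to0$ gives an exact sequence
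\[
0\longrightarrow0:_BI\longrightarrow B\longrightarrow\Hom_B(IW,W)\longrightarrow0.
\]
So $R_i\cong\Hom_B(IW,W)$ is maximal Cohen--Macaulay over $B$, and its dual is $IW$. This proves (a).

In particular, $A$ is a one-dimensional Cohen--Macaulay ring with canonical ideal $\omega=I^{r-1}A$ and total ring of fractions $S=A[1/x]$. From \eqref{inverse} and $A=\omega:_S\omega$ we get the first of the equalities
\[
KA=x(\omega:_SI^rA),\qquad I^rA=x(\omega:_SKA),
\]
and duality gives the second. Thus an element of $S$ multiplies $KA$ into itself if and only if it multiplies $I^rA$ into itself. Applied to the elements $y/x$ with $y\in I$, this is (b).
\end{proof}

\begin{Theorem}\label{main2}
In the setting of Theorem~\ref{main1}, let $g=\hgt I$ and $n=\mu(I)$, and consider the condition
\begin{itemize}
\item[(d)] $I$ has reduction number at most $\ell-g+1$.
\end{itemize}
\begin{itemize}
\item[(1)] Suppose that for all $\fp\in\cQ(I)$, the ring $R_\fp$ is Gorenstein and $\depth(R/I^j)_\fp\ge\ell-g-j+1$ for $1\le j\le\ell-g$. Then {\rm(d)} implies {\rm(a)--(c)}, and {\rm(a)--(c)} imply
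\[
\gamma(I)\le\ell\binom{n-g}{\ell-g+1}+1.
\]
\item[(2)] Suppose that $\ell\ge1$ and that for all $\fp\in V(I)$, the ring $R_\fp$ is Gorenstein and
\[
\depth(R/I^j)_\fp\ge\min\{\dim R_\fp,\ell+1\}-g-j+1
\]
for $1\le j\le\ell-g+1$. Then {\rm(a)--(d)} are equivalent.
\end{itemize}
\end{Theorem}

\begin{proof}
We first prove (1). The hypothesis gives $\cQ(I)\subset X$. Assume (d) and choose $J$ with $I^{r+1}=JI^r$. Let $\fp\in\Ass(R/K)\subset\cQ(I)$. We apply Lemma~\ref{dual}(b) with each generator of $J$ in turn as the last one. By \eqref{test}, localized at $\fp$, we get $(KI)_\fp=(KJ)_\fp$. Since $KI/KJ$ is a submodule of $J/KJ\cong(R/K)^\ell$, it vanishes. This is condition (a$'$).

For any $J$ and any $\fp\in\cQ(I)$ containing $K$, Lemma~\ref{dual}(a) with $i=\ell$ gives
\[
\type((R/K)_\fp)\le\mu(I^r/JI^{r-1})\le\mu(\Sym_r(I/J))=\binom{n-g}{r},
\]
because $\mu(I/J)=n-\ell$. The bound on $\gamma(I)$ now follows from Theorem~\ref{main1}.

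We turn to (2). Its hypothesis implies that of (1), so it suffices to deduce from (b) that $M_{\ell,r+1}=I^{r+1}/JI^r$ vanishes. Suppose that this module has an associated prime $\fp$. Then $I_\fp\ne J_\fp$, so $K\subset\fp$ and $\fp\in X$. Lemma~\ref{chase}(a) forces $\hgt\fp=\ell$. Localize at $\fp$, and write $H^\bullet$ for local cohomology with support in the maximal ideal.

By Lemma~\ref{dual}(b), the map $a_\ell\colon I^rA\to I^{r+1}A$ is bijective. For $t\le\ell-2$, Lemma~\ref{chase} gives $\depth M_{t,r-1}\ge2$, so that $H^1(M_{t,r})\to H^1(M_{t+1,r})$ is injective. Hence for every $i<\ell$ the composite
\[
H^1(M_{i,r})\longrightarrow H^1(M_{\ell-1,r})=H^1(I^rA)\xrightarrow{\ a_\ell\ }H^1(I^{r+1}A)
\]
is injective. It factors through $a_\ell\colon H^1(M_{i,r})\to H^1(M_{i,r+1})$, which is therefore injective too. Interchanging $a_{i+1}$ and $a_\ell$ preserves admissibility and does not change the modules $M_{i,j}$. So the map
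\[
a_{i+1}\colon H^1(M_{i,r})\longrightarrow H^1(M_{i,r+1})
\]
is injective as well. The sequence of Lemma~\ref{chase}(b) with $j=r$ now shows that $H^0(M_{i,r+1})\to H^0(M_{i+1,r+1})$ is surjective for all $i<\ell$. But $H^0(M_{0,r+1})=H^0(I^{r+1})=0$, since $\depth R_\fp=\ell\ge1$. Hence $H^0(M_{\ell,r+1})=0$, contrary to the choice of $\fp$.
\end{proof}

\begin{Remark}
Theorem~\ref{main1} contains part (1) of \cite[2.6]{CPU2}, and the two parts of Theorem~\ref{main2} are its parts (2) and (3). The residual $S_2$ hypothesis was invoked only in Lemma~\ref{good}, and only over $R$ itself. This is why its universal version is not needed.
\end{Remark}

\end{document}
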